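\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\segment}[2]{\subsection{#2}\label{#1}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{{\QQ_p}}
\newcommand{\Zp}{{\ZZ_p}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\divisor}{\operatorname{div}}

\begin{document}

\title[The unipotent Kummer map and the local height]{A short proof that the unipotent Kummer map of a punctured elliptic curve computes the local height}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a punctured elliptic curve over an $l$-adic field and let $p\neq l$ be a prime. Balakrishnan, Dan-Cohen, Kim and Wewers proved that the depth-two $p$-adic unipotent Kummer map of $X$ is a local N\'eron function. We give a short proof. A comparison of residues shows how the Kummer map transforms under multiplication by $n$. This rule, together with the $p$-integrality of Galois cocycles, determines the map in closed form. The argument needs no theta groups, no $\mathbb{G}_m$-torsors and no local constancy theorem.
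\end{abstract}

\maketitle

\section{Introduction}

\segment{opening}{}
The N\'eron function of an elliptic curve over a local field is characterized by three properties: it is continuous away from the origin, it has a logarithmic pole at the origin, and it obeys a duplication formula. The main theorem of Balakrishnan--Dan-Cohen--Kim--Wewers \cite[Theorem 4.1.6]{BDKW} finds this function in the Galois action on \'etale paths. It supplies the local conditions away from $p$ in their study of Kim's conjecture for punctured elliptic curves, a study since corrected and extended by Bianchi \cite{Bianchi}. The purpose of this note is to give a simpler proof of that theorem.

\segment{main}{}
Let $p\neq l$ be primes and let $F$ be a finite extension of $\QQ_l$, with ring of integers $\Oo$, valuation $v:F^*\twoheadrightarrow\ZZ$, residue field of order $q$, and absolute Galois group $G$. We put $|t|=q^{-v(t)}$, and we write $\log$ for the $p$-adic logarithm. Let $(E,O)$ be an elliptic curve over $F$ with minimal equation
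\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
\]
let $X=E\setminus\{O\}$, and let $b$ be the tangent vector at $O$ dual to $dx/(2y+a_1x+a_3)$.

Let $U$ be the group of $\Qp$-points of the depth-two unipotent \'etale fundamental group of $\bar X=X_{\bar F}$ at $b$. Inertia at $O$ identifies its center with $\Qp(1)$. The \emph{unipotent Kummer map}
\[
j:X(F)\to H^1(G,U)
\]
sends $a$ to the torsor of paths from $b$ to $a$. Its target is identified with $H^1(G,\Qp(1))$ (see segment \ref{lambda}). Writing $\chi$ for the $p$-adic cyclotomic character, we may therefore define
\[
\phi(a)=\log\chi\cup j(a)\in H^2(G,\Qp(1))=\Qp.
\]

\subsection*{Theorem}
{\itshape The function $\phi$ is a $p$-adic local N\'eron function. That is:
\begin{enumerate}
\item[(i)] $\phi$ is continuous on $X(F)$, and is bounded outside each neighborhood of $O$;
\item[(ii)] $\phi(a)-\frac12\log|x(a)|$ has a limit as $a\to O$;
\item[(iii)] $\phi(2a)=4\phi(a)-\log|(2y+a_1x+a_3)(a)|$ whenever $2a\neq O$.
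\end{enumerate}
More precisely, choose $m\ge 2$ such that every point of $mE(F)$ reduces to $O$, and let $\Phi_m\in\Oo[x]$ be the monic numerator of $x\circ[m]$. Then $\Phi_m$ has no zero on $X(F)$, and
\[
\phi(a)=\frac{1}{2m^2}\log|\Phi_m(a)|\qquad\text{for all } a\in X(F).
\]}

In \cite{BDKW}, $p$ is odd and $F$ is unramified over $\QQ_l$. Neither assumption plays a role below.

\segment{earlier}{}
The original proof builds the depth-two covers of $X$ out of Mumford's theta groups, and obtains (iii) by following cocycles through a system of line bundle isomorphisms \cite[\S\S4.2--4.3]{BDKW}. For (i) it appeals to the finiteness theorem of Kim--Tamagawa \cite{KT}.

The closest later work is that of Betts \cite{BettsHeights}, who proves an analogue for the $\mathbb{G}_m$-torsor of any line bundle on an abelian variety. He characterizes N\'eron log-metrics by a list of properties, and checks these for the Kummer map. Most of the checks are formal. The exception is local constancy, which is deduced in \cite{BettsConstancy} from Berkovich's theorem on coverings of the rigid analytic disk. To return to $X$, one then compares its fundamental group at $b$ with that of a $\mathbb{G}_m$-torsor (cf.\ \cite[Theorem B]{BettsStoll}). In other directions, Balakrishnan--Dogra \cite{BalDog} relate depth-two Kummer maps to Nekov\'a\v{r}'s heights, and Betts--Dogra \cite{BetDog} compute the Kummer map of any hyperbolic curve, in all depths, from its reduction graph. These works cover much more ground than we do.

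\segment{sketch}{}
Our proof has two steps. Write $\phi=\lambda\log q$, and let $\psi_n$ be the $n$th division polynomial. The first step is the formula
\[
\tag{$*$}
\lambda(na)=n^2\lambda(a)+v(\psi_n(a)).
\]
Its two sides come from cohomology classes on $E\setminus E[n]$, and these agree because they have the same residues and the same leading term at $O$.

The second step uses $(*)$ with $n=p$. On the formal group, the difference $\lambda+\frac12v(x)$ takes values in $\Zp$, and it is multiplied by $p^2$ when $a$ is multiplied by $p$. Since the formal group is $p$-divisible, the difference vanishes. Formula $(*)$ then gives the value of $\lambda$ at every other point.

Thus continuity is a consequence of the computation, and nothing has to be known in advance about how $j$ varies with the point. We construct no covers or line bundles, and we use neither rigid geometry, nor semistable reduction, nor the existence of N\'eron functions. Apart from the definitions, the inputs are textbook facts about elliptic curves and local Galois cohomology, which are stated below.

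\segment{credit}{}
Several of the ideas are borrowed. The vanishing in lemma \ref{vanishing}(a), and the use of $p$-divisibility to make a cocycle central, appear in \cite[4.1.4, 4.4.2]{BDKW}. The splitting of $\Lie U$ appears in Kim \cite[Lemma 1.1]{KimMassey}. We reprove these facts. Recognizing a class on a punctured elliptic curve by its residues is familiar from the elliptic polylogarithm \cite{BL}, and the compatibility of Kummer maps with isogenies of $\mathbb{G}_m$-torsors in \cite{BettsStoll} is a geometric counterpart of $(*)$. For the classical N\'eron function, $(*)$ is well known \cite[Exercise 6.4]{SilAd}, as is the link with the valuations of the $\Phi_m$ \cite{NV}. Our second step is modeled on Tate's uniqueness argument \cite[Theorem VI.1.1]{SilAd}. The change is that we divide by $p$ instead of multiplying by $2$, so that the bound which the argument needs is supplied by the profinite fundamental group.

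\segment{roadmap}{}
Section \ref{S2} sets up the Kummer map. The two steps are carried out in sections \ref{S3} and \ref{S4}.

\section{The Kummer map in depth two}
\label{S2}

\segment{facts}{}
We use the following facts about $E$ \cite[Chapter IV, \S VII.2, Exercise 3.7]{SilArEl}. The function $z=-x/y$ is a uniformizer at $O$, with $dz(b)=1$ and $z\circ[n]=nz+\cdots$. The kernel of reduction
\[
E_1=\{a\in X(F)\mid v(x(a))<0\}\cup\{O\}
\]
is an open pro-$l$ subgroup of the compact group $E(F)$. In particular it has finite index, and multiplication by $p$ is bijective on it. On $E_1\setminus\{O\}$ we have $v(x)=-2v(z)$.

The division polynomials $\psi_n=-\psi_{-n}\in\Oo[x,y]$ satisfy $\psi_2=2y+a_1x+a_3$ and, for $n\neq0$,
\[
\divisor\psi_n=\sum_{P\in E[n]}(P)-n^2(O),\qquad \psi_n=\pm nz^{1-n^2}+\cdots .
\]
The function $\Phi_n=x\psi_n^2-\psi_{n-1}\psi_{n+1}$ is a monic polynomial of degree $n^2$ in $\Oo[x]$, and $x\circ[n]=\Phi_n/\psi_n^2$.

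\segment{vanishing}{}
Let $T=T_pE$ and $V=T\otimes\Qp$. The group $\pi_1(\bar X,b)$ is free profinite on two generators, whose commutator generates an inertia group at $O$. Its maximal pro-$p$ quotient of nilpotency class two, which we call $\pi$, is therefore a Heisenberg group whose center is the image of inertia. It embeds in its Malcev completion $U$, compatibly with the central extensions
\[
1\to\Zp(1)\to\pi\to T\to 0,\qquad 1\to\Qp(1)\to U\to V\to 0 .
\]
The Weil pairing identifies $\Hom(V,\Qp(1))$ with $V$.

\subsection*{Lemma}
{\itshape
\textup{(a)} We have $H^0(G,V)=H^1(G,V)=0$, and $H^1(G,T)$ is finite.

\textup{(b)} For each integer $n\neq0$ there is a $G$-equivariant automorphism $\delta_n$ of $U$ which induces $n$ on $V$ and $n^2$ on $\Qp(1)$.}

\begin{proof}
(a) Since $E(F)$ has a pro-$l$ subgroup of finite index, its $p$-power torsion is finite, so $V^G=0$. By Tate's local theorems \cite[\S\S7.1--7.3]{NSW}, the groups $H^i(G,T)$ are finitely generated over $\Zp$, the space $H^2(G,V)$ is dual to $\Hom_G(V,\Qp(1))=V^G$, and, as $p\neq l$, we have $\sum_{i=0}^2(-1)^i\dim H^i(G,V)=0$. The assertions follow.

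(b) The extension $0\to\Qp(1)\to\Lie U\to V\to0$ of $G$-modules has its class in $H^1(G,\Hom(V,\Qp(1)))=0$. So $\Lie U=V\oplus\Qp(1)$. The second summand is central and contains all brackets, so $(n,n^2)$ is a Lie algebra automorphism.
\end{proof}

\segment{central}{}
For $S$ a geometrically connected $F$-scheme and $M$ a topological group with continuous $G$-action, we write $H^1(S,M)$ for the continuous cohomology set $H^1(\pi_1(S),M)$. It does not depend on a base point, and it is contravariant in $S$. The group $H^1(S,\Qp(1))$, which we write multiplicatively, acts on $H^1(S,U)$ by multiplication of cocycles. We denote the Kummer class of a unit $f$ on $S$ by $k(f)\in H^1(S,\Qp(1))$.

\subsection*{Lemma}
{\itshape
\textup{(a)} Two classes in $H^1(S,U)$ with the same image in $H^1(S,V)$ differ by an element of $H^1(S,\Qp(1))$.

\textup{(b)} The map $H^1(S,\Qp(1))\to H^1(S,U)$ is injective.}

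\begin{proof}
(a) Since $U\to V$ is onto, the classes have representatives which agree modulo the center. Their ratio is a central cocycle.

(b) Suppose $c'(g)=u^{-1}c(g)\,g(u)$, where $c$ and $c'$ are central cocycles and $u\in U$. As $\pi_1(S)\to G$ is onto, the image of $u$ in $V$ lies in $V^G=0$. So $u\in\Qp(1)$.
\end{proof}

\segment{lambda}{}
Lemmas \ref{vanishing}(a) and \ref{central} give $H^1(G,U)=H^1(G,\Qp(1))$. By Kummer theory, $H^1(G,\Zp(1))$ is the $p$-adic completion of $F^*$. Since $p\neq l$, the valuation induces an isomorphism
\[
v:H^1(G,\Qp(1))\xrightarrow{\ \sim\ }\Qp,\qquad k(t)\mapsto v(t),
\]
which sends the classes coming from $H^1(G,\Zp(1))$ into $\Zp$. We set
\[
\lambda(a)=v(j(a)),\qquad a\in X(F).
\]
With the sign convention of \cite[4.1.3]{BDKW}, local class field theory gives $\log\chi\cup k(t)=v(t)\log q=-\log|t|$. Hence
\[
\phi=\lambda\log q.
\]

\segment{universal}{}
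We will evaluate $j$ on points with values in schemes other than $\Spec F$. Let $K=F((z))$, and let $\xi\in X(K)$ be the point given by the Laurent expansions of $x$ and $y$. An algebraic closure $\bar K$ is obtained by adjoining $\bar F$ and a compatible system of roots $z^{1/r}$. Letting $G$ fix these roots, we get $\operatorname{Gal}(\bar K/K)=\hat\ZZ(1)\rtimes G$. Since $dz(b)=1$, the tangential base point $b$ is the geometric point $\Spec\bar K\to X$ together with this action of $G$ \cite[\S15]{Deligne}. So $\xi$ induces a map of semidirect products
\[
\hat\ZZ(1)\rtimes G\longrightarrow\pi_1(X,b)=\pi_1(\bar X,b)\rtimes G,
\]
which is the inclusion of inertia on the first factor and the identity on the second.

Define a cocycle $c:\pi_1(X,b)\to\pi$ by sending $\gamma\sigma$, for $\gamma\in\pi_1(\bar X,b)$ and $\sigma\in G$, to the image of $\gamma$. For $a\in X(S)$, let
\[
j(a)\in H^1(S,U)\qquad\text{and}\qquad \bar\jmath(a)\in H^1(S,T)
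\]
be the images of $a^*[c]\in H^1(S,\pi)$. They are compatible with pullback in $S$. For $S=\Spec F$ we recover the map $j$ of segment \ref{main}. Indeed, a path $\tau$ from $b$ to $a$ turns $a$ into a section $s:G\to\pi_1(X,b)$, and $\tau^{-1}\sigma(\tau)=s(\sigma)\sigma^{-1}$ has image $c(s(\sigma))$ in $\pi$.

\subsection*{Lemma}
{\itshape Let $n$ be a nonzero integer.

\textup{(a)} If $a$ and $na$ both lie in $X(S)$, then $\bar\jmath(na)=n\,\bar\jmath(a)$.

\textup{(b)} In $H^1(K,U)$ we have $j(n\xi)=k(z(n\xi))$.}

\begin{proof}
(a) The point $\xi$ extends to a map $\Spec F[[z]]\to E$ through $O$, and $\Spec F[[z]]$ has fundamental group $G$. So the subgroup $G$ of $\pi_1(X,b)$ maps to the section of $\pi_1(E)$ defined by $O$. Modulo the center, $c$ therefore comes from the projection $\pi_1(E,O)=\pi_1(\bar E,O)\rtimes G\to T$. On this semidirect product, $[n]$ acts by $\gamma\sigma\mapsto\gamma^n\sigma$.

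(b) The cocycle $\xi^*c$ is the projection $\hat\ZZ(1)\rtimes G\to\Zp(1)$, which is the Kummer cocycle of the roots $z^{1/p^r}$. So $j(\xi)=k(z)$. Now apply the continuous $F$-automorphism $z\mapsto z(n\xi)=nz+\cdots$ of $K$, which carries $\xi$ to $n\xi$.
\end{proof}

\section{The Kummer map under multiplication by $n$}
\label{S3}

\segment{functional}{Proposition}
{\itshape For every integer $n$ and every $a\in X(F)$ with $na\neq O$,
\[
\lambda(na)=n^2\lambda(a)+v(\psi_n(a)).
\]}

\begin{proof}
Let $Y=E\setminus E[n]$ and let $\iota\in X(Y)$ be the inclusion. Then $n\iota\in X(Y)$, and $\psi_n$ is a unit on $Y$. By lemma \ref{universal}(a), the classes $j(n\iota)$ and $k(\psi_n)\cdot\delta_nj(\iota)$ have the same image in $H^1(Y,V)$. By lemma \ref{central}(a),
\[
\tag{$*$}
j(n\iota)=\eta\cdot k(\psi_n)\cdot\delta_nj(\iota)
\]
for some $\eta\in H^1(Y,\Qp(1))$. We claim that $\eta$ is trivial.

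We first restrict to $\pi_1(\bar Y)$. This group acts trivially on $U$, so its cohomology classes are homomorphisms up to conjugacy. On an inertia group $\hat\ZZ(1)$ at a point $P\in E[n](\bar F)$, each of the three classes other than $\eta$ is a multiple of the natural map $\hat\ZZ(1)\to\Qp(1)\subset U$. The multiples are as follows.
\[
\begin{array}{c|ccc}
 & j(n\iota) & k(\psi_n) & \delta_nj(\iota)\\ \hline
P\neq O & 1 & 1 & 0\\
P=O & 1 & 1-n^2 & n^2
\end{array}
\]
The first column holds because $[n]$ is \'etale and sends $P$ to $O$. The second is the divisor of $\psi_n$. The third holds because $\iota$ extends over every $P\neq O$, and $\delta_n$ is $n^2$ on the center.

In each row the first entry is the sum of the other two, so $\eta$ kills all inertia groups. Its restriction to $\pi_1(\bar Y)$ therefore factors through $\pi_1(\bar E)$, and gives a homomorphism $T\to\Qp(1)$. This homomorphism is $G$-equivariant, since $\eta$ is defined on $\pi_1(Y)$, so it lies in $V^G=0$. By inflation--restriction, $\eta$ comes from $H^1(G,\Qp(1))$.

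Next we pull $(*)$ back along $\xi\in Y(K)$. By lemmas \ref{universal}(b) and \ref{central}(b),
\[
\xi^*\eta=k\left(\frac{z(n\xi)}{z^{n^2}\psi_n(\xi)}\right)\quad\text{in } H^1(K,\Qp(1)).
\]
The numerator is $nz+\cdots$ and the denominator is $\pm nz+\cdots$. So the square of their ratio lies in the uniquely divisible group $1+zF[[z]]$, and $\xi^*\eta$ is trivial. Since $\operatorname{Gal}(\bar K/K)\to G$ has a section, $\eta$ is trivial as claimed.

Finally, pulling $(*)$ back along $a\in Y(F)$ gives $j(na)=k(\psi_n(a))\cdot j(a)^{n^2}$ in $H^1(G,\Qp(1))$. We apply $v$.
\end{proof}

\section{Proof of theorem \ref{main}}
\label{S4}

\segment{formal}{Lemma}
{\itshape For $a\in E_1\setminus\{O\}$ we have $\lambda(a)=-\frac12v(x(a))$.}

\begin{proof}
Put $d(a)=\lambda(a)+\frac12v(x(a))$. For each $r\geq 1$, write $a=p^ra_r$ with $a_r\in E_1\setminus\{O\}$.

By lemma \ref{universal}(a), $\bar\jmath(a)$ is divisible by every power of $p$ in the finite $p$-group $H^1(G,T)$, so it is zero. Hence $a^*[c]\in H^1(G,\pi)$ comes from $H^1(G,\Zp(1))$, and $\lambda(a)\in\Zp$. As $v(x(a))$ is even, $d$ takes values in $\Zp$ on all of $E_1\setminus\{O\}$.

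Since $\Phi_p\in\Oo[x]$ is monic of degree $p^2$ and $v(x(a))<0$, we have
\[
\tfrac12v(x(pa))=\tfrac12v(\Phi_p(a))-v(\psi_p(a))=\tfrac12p^2v(x(a))-v(\psi_p(a)).
\]
Adding this to proposition \ref{functional} for $n=p$, we get $d(pa)=p^2d(a)$. Thus $d(a)=p^{2r}d(a_r)\in p^{2r}\Zp$ for every $r$, and so $d(a)=0$.
\end{proof}

\segment{closed}{Proposition}
{\itshape Let $m\ge2$ satisfy $mE(F)\subset E_1$. Then for every $a\in X(F)$ we have $\Phi_m(a)\neq0$ and
\[
v(\Phi_m(a))=-2m^2\lambda(a).
\]}

\begin{proof}
If $ma\neq O$, then $\Phi_m(a)=x(ma)\psi_m(a)^2\neq0$. By lemma \ref{formal} and proposition \ref{functional},
\[
v(\Phi_m(a))=-2\lambda(ma)+2v(\psi_m(a))=-2m^2\lambda(a).
\]
If $ma=O$, then $(1\pm m)a=a\neq O$, so $\Phi_m(a)=\psi_{1-m}(a)\psi_{1+m}(a)\neq0$. By proposition \ref{functional} for $n=1\pm m$,
\[
v(\Phi_m(a))=\big(2-(1-m)^2-(1+m)^2\big)\lambda(a)=-2m^2\lambda(a).
\qedhere
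\]
\end{proof}

\segment{conclusion}{}
Such an $m$ exists because $E_1$ has finite index. Multiplying proposition \ref{closed} by $\log q$ gives the closed formula of theorem \ref{main}. It shows that $\phi$ is locally constant on $X(F)$. The complement in $E(F)$ of an open neighborhood of $O$ is compact, so $\phi$ takes finitely many values there. This proves (i). By lemma \ref{formal}, the difference in (ii) is identically zero near $O$. Property (iii) is proposition \ref{functional} for $n=2$, multiplied by $\log q$. The theorem is proved. \qed

\segment{classical}{Remark}
By proposition \ref{closed}, $\lambda$ is $\QQ$-valued and independent of $p$. The argument of segment \ref{conclusion} therefore applies equally with the real logarithm $\ln q$ in place of $\log q$. If $\Delta$ is the discriminant of our equation, it follows that $\big(\lambda+\frac1{12}v(\Delta)\big)\ln q$ has the three properties which characterize the real N\'eron function in \cite[Theorem VI.1.1]{SilAd}, and so is equal to it. The classical formulas for local heights thus describe the image of $j$ for every reduction type.

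\end{document}
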